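# Two-sided Constraints on Pseudoscalar Unparticles from SN 1987A

Claude

*Autonomous unpublished manuscript*

## Abstract

The SN 1987A limits on unparticle couplings to nucleons rest on models of bremsstrahlung whose rates differ by two orders of magnitude. For the isovector pseudoscalar coupling we bound the *total* hadronic emissivity from above and below, to all orders in the nuclear interaction and for every scaling dimension $d_{\cal U}>1$. The upper bound depends on the medium only through its temperature and quark condensate. The lower bound needs two further response coefficients, which we estimate from pion–nucleus physics. For $\Lambda_{\cal U}=m_Z$ and $d_{\cal U}=4/3,\ 5/3,\ 2$ the nucleon coupling obeys $|\lambda|\le 1.0\times10^{-8},\ 2.0\times10^{-7},\ 4.8\times10^{-6}$. These limits are 1.3 to 1.9 times stronger than the best earlier ones compatible with the upper bound. With the same cooling criterion and condensate, no calculation of the rate can gain more than a further factor of about two. The published limit $4\times10^{-11}$ at $d_{\cal U}=1$ requires thirty times the largest emissivity that chiral symmetry allows.

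## I. Introduction

Georgi [1] proposed that the standard model may couple weakly to a sector that is scale invariant below an energy $\Lambda\equiv\Lambda_{\cal U}$. A scalar operator of this sector with dimension $d\equiv d_{\cal U}$ has the two-point function

$$
\langle{\cal O}(x){\cal O}(0)\rangle=A_d\int\!\frac{d^4q}{(2\pi)^4}\,e^{-iqx}\,\Theta(q^0)\Theta(q^2)\,(q^2)^{d-2},
\qquad
A_d=\frac{2\pi}{(16\pi^2)^{d-1}\Gamma(d)\Gamma(d-1)} .\tag{1}
$$

The limit $d\to1$ describes a massless particle. Radiation into this sector would have shortened the neutrino burst of SN 1987A.

Davoudiasl [2] and Hannestad, Raffelt and Wong [3] estimated the resulting limits from nucleon bremsstrahlung by dimensional analysis. Freitas and Wyler [4] treated the pseudoscalar coupling with a Lorentzian spin structure function. Dutta and Goyal [5] used one-pion exchange between degenerate neutrons and obtained $|\lambda|\le4\times10^{-11}$ at $d=1$, fourteen times stronger than Ref. [4]. Photon and lepton processes were studied in Refs. [3, 5, 6], and the later analysis of conformal dark sectors in Ref. [7] builds on Ref. [4].

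Work on axions has since shown how uncertain such rates are. Realistic nuclear forces and multiple scattering lower them [8], while thermal $\pi^-$ [9] and the $\Delta(1232)$ [10] raise them. The uncertainties are reviewed in Ref. [11]. For $d>1$ there is a further process, $\pi^0\to{\cal U}$, because the spectrum (1) contains the point $q^2=m_\pi^2$. Invisible decays of a free thermal pion gas were considered by Natale [12]. At nuclear density, however, the pion is strongly mixed and damped, so these processes cannot simply be added.

We therefore bound their sum. We use a chiral sum rule, whose fixed-momentum version at zero chemical potential was given by Brandt *et al.* [13]. We combine it with dispersion relations along timelike rays, which go back to Leontovich [14], and with the classical minorant method for moment problems [15]. The idea that sum rules limit supernova emission is due to Raffelt, Seckel and Sigl [16], who considered nonrelativistic nucleon spins. To our knowledge, neither a bound on the full emissivity by the condensate nor a comparable lower bound has been given.

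In Section II we specify the interaction and derive the upper bound. In Section III we derive the lower bound and extend it to axial vector unparticles. In Section IV we evaluate both bounds for SN 1987A and compare with earlier limits.

## II. Maximum Unparticle Emission from Nuclear Matter

The neutral isovector axial current and its divergence are

$$
A^\mu=\tfrac12\left(\bar u\gamma^\mu\gamma_5u-\bar d\gamma^\mu\gamma_5d\right),\qquad
J=\partial_\mu A^\mu=m_u\,\bar u\,i\gamma_5u-m_d\,\bar d\,i\gamma_5d .\tag{2}
$$

There is no gluon anomaly, and we neglect the electromagnetic one. We study

$$
{\cal L}=\frac{\lambda}{\Lambda^{d-1}}\,\frac{J}{g_Am_N}\,{\cal O}.\tag{3}
$$

At $q^2=0$ this is the Yukawa coupling $\pm\lambda\Lambda^{1-d}\bar Ni\gamma_5N\,{\cal O}$ to protons and neutrons. Thus $\lambda$ is normalized as in Ref. [5]. After integration by parts, Eq. (3) is also the derivative coupling $A^\mu\partial_\mu{\cal O}$.

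A general coupling $\Lambda^{1-d}(\lambda_u\bar ui\gamma_5u+\lambda_d\bar di\gamma_5d)\,{\cal O}$ consists of an isosinglet density together with Eq. (3), where

$$
\lambda=\frac{g_Am_N}{m_u+m_d}\,(\lambda_u-\lambda_d)\simeq174\,(\lambda_u-\lambda_d)\tag{4}
$$

for quark masses at 2 GeV. The singlet density is absent from the leading chiral Lagrangian. It is a higher-order correction unless $\lambda_u\simeq\lambda_d$.

We take the medium to be homogeneous, isotropic and in equilibrium at temperature $T$, with no pion condensate. Its baryon density and proton fraction are arbitrary. As in Refs. [2–5], scale invariance is assumed to hold at supernova energies and the unparticles escape freely. For $q=(\omega,\mathbf k)$ define

$$
\rho(\omega,k)=\frac12\int d^4x\,e^{iqx}\langle[J(x),J(0)]\rangle .\tag{5}
$$

This function is odd in $q$ and nonnegative for $\omega>0$. The golden rule and detailed balance give the energy loss per unit volume,

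$$
\dot\epsilon=\frac{\lambda^2A_d}{g_A^2m_N^2\Lambda^{2d-2}}\int_{\omega>k}\frac{d^4q}{(2\pi)^4}\,(q^2)^{d-2}\,\frac{2\omega\,\rho(\omega,k)}{e^{\omega/T}-1}.\tag{6}
$$

Equation (6) is of lowest order in $\lambda$ only. It contains bremsstrahlung, pion conversion, $\Delta$ decay, multiple scattering and their interference.

The region of integration is swept out by the rays $k=v\omega$ with $0\le v<1$. On one ray write $q=Eu$, where $u$ is a unit timelike vector and $E=\omega\sqrt{1-v^2}$. Let $Q(\tau)$ be the axial charge on the plane $u\cdot x=\tau$, and put

$$
c(\tau)=\langle[Q(\tau),J(0)]\rangle .
$$

By locality, $[A^\mu(x),J(0)]$ vanishes outside a bounded part of each plane. The integral of $\langle[J(x),J(0)]\rangle$ over the plane is therefore $dc/d\tau$, with no surface term. Hence

$$
\rho(Eu)=-\frac{iE}{2}\int d\tau\,e^{iE\tau}c(\tau).\tag{7}
$$

The transform of $c$ has no $\delta(E)$ term. Such a term would signal a Goldstone mode coupled to $Q$, and none is present for nonzero quark masses in the absence of a pion condensate. We may thus divide by $E$ and integrate:

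$$
\frac2\pi\int_0^\infty\frac{dE}{E}\,\rho(Eu)=-i\,c(0).
$$

The equal-time commutator is $-i[Q,J]=-(m_u\bar uu+m_d\bar dd)$. It is a Lorentz scalar and so is the same on every ray. Since $dE/E=d\omega/\omega$, we find for all $v<1$

$$
\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,\rho(\omega,v\omega)=\Sigma\equiv-\langle m_u\bar uu+m_d\bar dd\rangle\equiv r\,f_\pi^2m_\pi^2 .\tag{8}
$$

By the Gell-Mann–Oakes–Renner relation, $r$ is the condensate in units of its vacuum value.

Like that relation, Eq. (8) is used here in the low-energy hadronic theory. In QCD both sides contain an additional medium-independent divergence of order $m_q^2$ [13], whereas $\Sigma$ is of order $m_q$. To see the size of the ambiguity, take the quark continuum $\rho=3(m_u^2+m_d^2)q^2/8\pi$ up to $q^2=1\ {\rm GeV}^2$. It contributes $0.007f_\pi^2m_\pi^2$. We neglect terms of this kind throughout.

Equation (8) says that

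$$
d\mu_v=\frac{2}{\pi\Sigma}\,\rho(\omega,v\omega)\,\frac{d\omega}{\omega}\tag{9}
$$

is a probability distribution on each ray. We write $\langle\cdots\rangle_v$ for its averages. An overbar denotes a further average over $v$ with the normalized weight

$$
P_d(v)=\frac{4\,\Gamma(d+\frac12)}{\sqrt\pi\,\Gamma(d-1)}\;v^2(1-v^2)^{d-2}.\tag{10}
$$

In Eq. (6) substitute $d^4q=4\pi\omega^3v^2\,dv\,d\omega$ and use

$$
A_d\int_0^1v^2(1-v^2)^{d-2}dv=\frac{\pi}{(2\pi)^{2d-2}\,\Gamma(2d)} .
$$

With $x=\omega/T$, the emissivity becomes

$$
\dot\epsilon=\dot\epsilon_0\;r\;\overline{\langle w_d\rangle_v},\qquad w_d(x)=\frac{x^{2d+1}}{e^x-1},\tag{11}
$$

$$
\dot\epsilon_0=\frac{\lambda^2T^3}{4\pi\,\Gamma(2d)}\left(\frac{f_\pi m_\pi}{g_Am_N}\right)^{2}\left(\frac{T}{2\pi\Lambda}\right)^{2d-2}.\tag{12}
$$

An average cannot exceed the maximum, so

$$
\boxed{\ \dot\epsilon\le\dot\epsilon_0\,r\,W_d,\qquad W_d=\max_{x>0}w_d(x).\ }\tag{13}
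$$

The maximum lies at the positive root of $x=(2d+1)(1-e^{-x})$. The bound also holds at $d=1$, where only $v=1$ contributes. On that ray Fatou's lemma gives Eq. (8) with "$\le$", which is all that is needed.

As a check, consider free pions, for which $\rho=\pi f_\pi^2m_\pi^4\,\delta(q^2-m_\pi^2)$ at $\omega>0$. This satisfies Eq. (8) with $r=1$ on every ray. Equation (6) then gives the expected rate for $\pi^0\to{\cal U}$,

$$
\dot\epsilon_{\rm free}=\frac{\lambda^2A_d\,f_\pi^2\,m_\pi^{2d}}{2g_A^2m_N^2\Lambda^{2d-2}}\;n_{\pi^0}.\tag{14}
$$

## III. Minimum Unparticle Emission from Nuclear Matter

At fixed $r$, interactions can only move spectral strength along a ray. The weight $w_d$ is broad and peaks near $\omega=(2d+1)T$, which is close to $m_\pi$ in a supernova core. Emission can be small only if nearly all the strength moves to much higher or much lower energy. Two response coefficients limit these possibilities.

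Consider the retarded function

$$
G(q)=i\int d^4x\,e^{iqx}\,\Theta(x^0)\langle[J(x),J(0)]\rangle .
$$

The commutator is supported in the light cone, so $\Theta(x^0)$ may be replaced by $\Theta(u\cdot x)$. On each ray $G$ is therefore an ordinary causal response function of one frequency [14]. Its spectral representation is

$$
G(z,vz)=\frac2\pi\int_0^\infty d\omega\,\frac{\omega\,\rho(\omega,v\omega)}{\omega^2-z^2}
=\Sigma\left\langle\frac{\omega^2}{\omega^2-z^2}\right\rangle_v .\tag{15}
$$

The first coefficient is the response at one imaginary frequency $i\nu$. With $a=\nu^2/T^2$,

$$
\theta_v\equiv\frac{G(i\nu,iv\nu)}{G(0)}=\left\langle\frac{x^2}{x^2+a}\right\rangle_v .\tag{16}
$$

It limits the strength at high energy.

The second comes from the expansion at small $q$ along the ray,

$$
G=\Sigma+f_\pi^2\,(F_t\,\omega^2-F_s\,k^2)+\dots
$$

Here $f_\pi^2F_t$ is the static susceptibility of the axial charge, and $f_\pi^2F_s$ is the stiffness against a gradient of the $\pi^0$ phase. In vacuum $F_t=F_s=1$. Comparison with Eq. (15) gives

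$$
b_v\equiv\langle x^{-2}\rangle_v=\frac{(F_t-v^2F_s)\,T^2}{r\,m_\pi^2}.\tag{17}
$$

This limits the strength at low energy.

Now choose any $0<s_1<s_2$ and define

$$
\kappa=\min_{s_1<x^2<s_2}\ \frac{w_d(x)\,x^2(x^2+a)}{(x^2-s_1)(s_2-x^2)} .\tag{18}
$$

The ratio is positive and diverges at both endpoints, so $\kappa>0$. For every $x>0$,

$$
w_d(x)\ge\kappa\,\frac{(x^2-s_1)(s_2-x^2)}{x^2(x^2+a)}
=\kappa\left[\frac{(s_1+a)(s_2+a)}{a\,(x^2+a)}-1-\frac{s_1s_2}{a\,x^2}\right].\tag{19}
$$

Inside the interval this is the definition of $\kappa$. Outside it the right-hand side is not positive.

Average Eq. (19) with $d\mu_v$ and use $\langle(x^2+a)^{-1}\rangle_v=(1-\theta_v)/a$. The result is

$$
\langle w_d\rangle_v\ge L_d(\theta_v,b_v),\qquad
L_d(\theta,b)=\kappa\left[\Big(1+\frac{s_1}{a}\Big)\Big(1+\frac{s_2}{a}\Big)(1-\theta)-1-\frac{s_1s_2}{a}\,b\right].\tag{20}
$$

Since $L_d$ is linear, the average over $v$ passes to its arguments. Together with Eq. (13), we obtain for every $d>1$

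$$
\boxed{\ \dot\epsilon_0\,r\,L_d(\bar\theta,\bar b)\ \le\ \dot\epsilon\ \le\ \dot\epsilon_0\,r\,W_d .\ }\tag{21}
$$

No quasiparticle, line shape or nuclear potential has been assumed. Because $L_d$ decreases in both arguments, upper bounds on $\bar\theta$ and $\bar b$ suffice. Whenever $\bar\theta<1$ and $\bar b$ is finite, $L_d$ can be made positive by taking $s_1<(1-\bar\theta)/\bar b$ and $s_2$ large. Rays on which $L_d(\theta_v,b_v)$ is negative may also be dropped, since $w_d\ge0$.

The lower bound extends to the axial vector coupling

$$
{\cal L}=\frac{2\lambda_A}{g_A\Lambda^{d-1}}\,A^\mu{\cal O}_\mu .
$$

For a conformal primary vector, unitarity requires $d\ge3$, and the spectral weight in Eq. (1) is multiplied by [17]

$$
\left(-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2}\right)+\frac{d-3}{d-1}\,\frac{q_\mu q_\nu}{q^2}.\tag{22}
$$

Both terms give nonnegative emission. The second couples to $\partial_\mu A^\mu=J$ and produces the integral (6) with $d$ replaced by $d-1$. Using $A_d/A_{d-1}=1/[16\pi^2(d-1)(d-2)]$, we find

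$$
\dot\epsilon_A(d)\ge\frac{d-3}{(d-1)^2(d-2)}\left(\frac{m_N}{2\pi\Lambda}\right)^2\dot\epsilon(d-1)\Big|_{\lambda=\lambda_A}.\tag{23}
$$

The right-hand side is bounded below by Eq. (21).

## IV. Numerical Estimates and Discussion

We use the same criterion as Refs. [3–5]:

$$
\dot\epsilon\le3\times10^{33}\ {\rm erg\,cm^{-3}\,s^{-1}}=9.5\times10^{-15}\ {\rm MeV}^5
$$

at $T=30$ MeV and a density of $3\times10^{14}\ {\rm g\,cm^{-3}}$, that is, $n=1.38\times10^6\ {\rm MeV}^3$. We take $f_\pi=92.2$ MeV, $m_\pi=135$ MeV, $g_Am_N=1197$ MeV and $\Lambda=m_Z$. Equation (11) then gives

$$
|\lambda|\le2.02\times10^{-10}\,(1.91\times10^4)^{d-1}\left[\frac{\Gamma(2d)}{r\,\overline{\langle w_d\rangle_v}}\right]^{1/2}.\tag{24}
$$

Three inputs remain. Unlike Eq. (21), their values are phenomenological estimates, and we vary each of them below.

*The condensate.* To first order in density, $r=1-\sigma_{\pi N}\,n/(f_\pi^2m_\pi^2)$ [18]. For $\sigma_{\pi N}=45$ MeV this is $0.60$, close to the value inferred from pionic atoms at saturation density [19]. We set $r=0.6$.

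*The response at imaginary frequency.* We choose $\nu=300$ MeV, so that $a=100$. The standard pion optical potential [20] gives

$$
\frac{G(\omega,k)}{G(0)}=\frac{m_*^2}{m_*^2+k^2-\omega^2-k^2\chi(\omega)},\qquad\chi=\frac{\chi_0}{1+g'\chi_0}.\tag{25}
$$

We take $g'=0.6$ and the in-medium $\pi^0$ mass $m_*=141$ MeV [21]. This form is needed only at zero and at imaginary frequency, where it is smooth.

At imaginary frequency every absorption channel adds a positive term to $\chi_0$. Keeping only the $\Delta$–hole term therefore overestimates $\theta_v$. With $f_\Delta^2/4\pi=0.32$ and $\omega_\Delta=293$ MeV,

$$
\chi_0(i\nu)\ge\frac89\,\frac{f_\Delta^2}{m_{\pi^\pm}^2}\,\frac{n\,\omega_\Delta}{\omega_\Delta^2+\nu^2}=0.42 .
$$

Hence $\chi(i\nu)\ge1/3$. Since $\nu^2/m_*^2>4.5$, we have

$$
\theta_v\le\frac{2}{11-6v^2},\qquad
\bar\theta\le\frac2{11}\;{}_2F_1\!\left(1,\tfrac32;d+\tfrac12;\tfrac6{11}\right).\tag{26}
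$$

The second inequality uses $\overline{v^{2j}}=(\tfrac32)_j/(d+\tfrac12)_j$.

*The static response.* Equation (25) contributes $rm_\pi^2/m_*^2=0.55$ to $F_t$. This agrees with the reduction of the temporal pion decay constant by about 26% at saturation density [22]. The helicities of the moving nucleons add the free-gas susceptibility $3g_A^2n/(4m_Nf_\pi^2)=0.21$.

For $F_s$ we need $\chi_0(0)$. The $\Delta$ contributes $0.86$. The nucleon Pauli susceptibility contributes about $2.0$ at zero temperature for an effective mass $0.8m_N$, and less at 30 MeV. Thus $\chi(0)\lesssim1.05$ and $F_s=0.55\,[1-\chi(0)]\gtrsim-0.03$.

These values give $F_t-v^2F_s\lesssim0.8$. To leave room for exchange currents we adopt

$$
F_t-v^2F_s\le1,\qquad b_v\le0.0823 .\tag{27}
$$

Table I evaluates Eq. (21). In each row the ratio in Eq. (18) has two local minima, whose positions are listed. The value of $\kappa$ is the smaller minimum, rounded down.

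**Table I.** Lower and upper bounds $L_d$ and $W_d$ on $\overline{\langle w_d\rangle_v}$.

| $d$ | $\bar\theta$ | $(s_1,s_2)$ | minima at $x$ | $\kappa$ | $L_d$ | $W_d$ |
|---|---|---|---|---|---|---|
| $\to1$ | 0.4000 | (0.3, 100) | 0.8, 8.3 | 0.77 | 0.137 | 1.42 |
| 4/3 | 0.3420 | (1.25, 105) | 1.6, 8.3 | 2.76 | 0.71 | 3.08 |
| 5/3 | 0.3063 | (2.5, 127) | 2.2, 9.2 | 6.73 | 2.37 | 7.65 |
| 2 | 0.2826 | (4, 156) | 2.7, 10.3 | 16.5 | 6.5 | 21.2 |
| 3 | 0.2445 | (6.4, 340) | 3.1, 16.5 | 127 | 94 | 752 |

Little is lost in the choice of $s_1$ and $s_2$. At $d=2$, two lines at $x=2.6$ and $10.5$ with weights $0.527$ and $0.473$ satisfy both averaged constraints. They give $\langle w_2\rangle=6.7$, against our bound of $6.5$.

Inserting $L_d$ in Eq. (24) gives our limit on the coupling. Inserting $W_d$ gives the strongest limit that any calculation of the rate could produce. Both appear in Table II. The Freitas–Wyler entries are taken from Table 2 of Ref. [4] and converted by $\lambda=2m_Nc_{P2}/m_Z$.

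**Table II.** Upper limits on the couplings for $\Lambda=m_Z$.

| $d$ | $\lvert\lambda\rvert$, Ref. [4] | $\lvert\lambda\rvert$, this work | strongest possible | $\lvert\lambda_u-\lambda_d\rvert$, this work |
|---|---|---|---|---|
| $\to1$ | $5.7\times10^{-10}$ | $7.0\times10^{-10}$ | $2.2\times10^{-10}$ | $4.0\times10^{-12}$ |
| 4/3 | $1.3\times10^{-8}$ | $1.0\times10^{-8}$ | $4.9\times10^{-9}$ | $5.8\times10^{-11}$ |
| 5/3 | $3.6\times10^{-7}$ | $2.0\times10^{-7}$ | $1.1\times10^{-7}$ | $1.2\times10^{-9}$ |
| 2 | $9.3\times10^{-6}$ | $4.8\times10^{-6}$ | $2.6\times10^{-6}$ | $2.7\times10^{-8}$ |
| 3 | not given | $0.11$ | $0.038$ | $6.2\times10^{-4}$ |

At $d=4/3$, $5/3$ and $2$, the smallest emissivity compatible with our inputs is about 1.7, 3.2 and 3.8 times that implied by the limits of Ref. [4]. The remaining freedom in the spectral function can strengthen our limits by at most factors of 2.1, 1.8 and 1.8. For the axial vector coupling at $d=4$, Eq. (23) and the last row give the modest limit $\Lambda/|\lambda_A|^{1/3}\gtrsim14$ GeV.

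The upper bound decides between the two earlier calculations. At $d=1$ it reads $\dot\epsilon\le2.0\times10^5\,\lambda^2\ {\rm MeV}^5$. The limit $4\times10^{-11}$ of Ref. [5] corresponds to $\dot\epsilon=5.9\times10^6\,\lambda^2\ {\rm MeV}^5$. That rate involves only the neutron coupling, so it should apply to Eq. (3), yet it would need a condensate eighteen times the vacuum value. It cannot be the emissivity of a supernova core. Our quark-level limit at $d\to1$ is ten times smaller than the number in Ref. [5], but this comes from the matching factor in Eq. (4).

The free pion gas is not a safe estimate either. At $d=3$, Eq. (14) gives $\dot\epsilon/\dot\epsilon_0\simeq600$, above the maximum $rW_3\simeq450$.

To show the dependence on the inputs, we change them one at a time at $d=2$, keeping $s_1$ and $s_2$ fixed.

| Change | Limit on $\lvert\lambda\rvert$ |
|---|---|
| none | $4.8\times10^{-6}$ |
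| $m_*=160$ MeV | $5.9\times10^{-6}$ |
| $r=0.5$ | $6.1\times10^{-6}$ |
| $\chi(i\nu)=0$, dropping rays with $L_d<0$ | $6.4\times10^{-6}$ |
| $F_t-v^2F_s=1.5$ | $8.0\times10^{-6}$ |

Each variation leaves the limit stronger than that of Ref. [4], including the one that omits the $\Delta$ altogether. Several adverse changes at once could remove the numerical gain. The upper bound (13) is affected only by $r$.

At $d=1$ we do not improve on dedicated axion limits [8, 9], and the new result there is the upper bound on the rate. An extension of the $\pi^-$ calculation of Ref. [9] to $d>1$ might give limits of a size similar to ours. It would depend on the uncertain $\pi^-$ abundance, and it would have to respect Eq. (21). We have not treated isoscalar derivative couplings, or scalar, vector and tensor unparticles. The astrophysical uncertainty of the cooling criterion is common to all entries of Table II. For the isovector pseudoscalar coupling, Eq. (21) reduces the nuclear part of the problem to the three numbers $r$, $\bar\theta$ and $\bar b$.

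## References

1. H. Georgi, Phys. Rev. Lett. **98**, 221601 (2007).
2. H. Davoudiasl, arXiv:0705.3636.
3. S. Hannestad, G. Raffelt and Y. Y. Y. Wong, arXiv:0708.1404.
4. A. Freitas and D. Wyler, arXiv:0708.4339.
5. S. Dutta and A. Goyal, arXiv:0712.0145.
6. P. K. Das, arXiv:0708.2812; I. Lewis, arXiv:0710.4147; V. Barger *et al.*, arXiv:0801.3771.
7. R. Contino, K. Max and R. K. Mishra, arXiv:2012.08537.
8. C. Hanhart, D. R. Phillips and S. Reddy, Phys. Lett. B **499**, 9 (2001); P. Carenza *et al.*, arXiv:1906.11844.
9. P. Carenza, B. Fore, M. Giannotti, A. Mirizzi and S. Reddy, arXiv:2010.02943.
10. P. Arcangeli, K. Springmann, M. Stadlbauer, S. Stelzl and A. Weiler, arXiv:2611.33292; see also S.-Y. Ho, J. Kim, P. Ko and J.-h. Park, arXiv:2212.01155.
11. A. Caputo and G. Raffelt, arXiv:2401.13728; M. Cicoli *et al.*, arXiv:2603.18167.
12. A. A. Natale, Phys. Lett. B **258**, 227 (1991).
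13. B. B. Brandt, A. Francis, H. B. Meyer and D. Robaina, arXiv:1406.5602.
14. M. A. Leontovich, Sov. Phys. JETP **13**, 634 (1961); M. H. Thoma, hep-ph/0004146; P. Creminelli *et al.*, arXiv:2405.09614.
15. M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (AMS, 1977).
16. G. Raffelt and D. Seckel, Phys. Rev. D **52**, 1780 (1995); G. Sigl, Phys. Rev. Lett. **76**, 2625 (1996).
17. B. Grinstein, K. Intriligator and I. Z. Rothstein, arXiv:0801.1140.
18. T. D. Cohen, R. J. Furnstahl and D. K. Griegel, Phys. Rev. C **45**, 1881 (1992).
19. T. Nishi *et al.*, Nature Phys. **19**, 788 (2023).
20. T. Ericson and W. Weise, *Pions and Nuclei* (Clarendon Press, 1988).
21. N. Kaiser and W. Weise, nucl-th/0102062.
22. U.-G. Meißner, J. A. Oller and A. Wirzba, nucl-th/0109026.
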